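\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,graphicx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\DeclareRobustCommand{\Le}{\textup{\reflectbox{L}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}

\title{A short enumeration of totally positive Grassmann cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Williams \cite{Williams} found explicit formulas for the number of cells of
each dimension in Postnikov's decomposition of the totally nonnegative
Grassmannian $Gr_{k,n}^+$. We give a short and elementary proof of all of
these formulas. Comparing the \Le-diagrams that have a $1$ in every column
with those that have a $1$ in every row gives a linear functional equation
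for the exponential generating function. Iterating this equation produces
Williams's series one term at a time.
\end{abstract}

\maketitle

\section{Introduction}

Total positivity began as the study of matrices without negative minors.
Lusztig \cite{Lusztig} carried the subject over to flag varieties, and
Postnikov \cite{Postnikov} worked out the case of the Grassmannian in
combinatorial terms. This paper is about the number of cells in Postnikov's
decomposition.

The \emph{totally nonnegative Grassmannian} $Gr_{k,n}^+$ consists of the row
spaces of real $k\times n$ matrices of rank $k$ having no negative maximal
minor. Two of its points lie in the same \emph{totally positive cell} when the
same maximal minors vanish at both. The \emph{rank generating function}
$A_{k,n}(q)$ is the sum of $q^{\dim\sigma}$ over all cells $\sigma$.
Postnikov indexed the cells by certain fillings of Young diagrams, called
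\Le-diagrams.

Williams \cite{Williams} computed $A_{k,n}(q)$ and derived from it a
$q$-analog of the Eulerian numbers. Her proof finds a formula for the fillings
of each Young diagram, sums it over all diagrams, expands the sum in partial
fractions, and evaluates the numerators by a case of the ${}_1\phi_1$
summation. The $q$-Eulerian numbers determine $A_{k,n}(q)$, and they have
since been approached in several ways. Starting from a continued fraction (see
Corteel \cite{Corteel}), Kasraoui, Stanton, and Zeng \cite{KSZ} recovered
Williams's formula from the moments of Al-Salam--Chihara polynomials, again
using partial fractions and the ${}_1\phi_1$ summation. Novelli, Thibon, and
Williams \cite{NTW} treated a fixed Young diagram with noncommutative
symmetric functions. A different closed formula was proved in \cite{CJPR,JV},
once by decomposing Motzkin paths and applying Heine's transformation, and
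once by counting rook placements. Recently Zhu \cite{Zhu} realized the count
of cells by codimension as a Hilbert series, and computed a symmetric function
refinement of it by means of exact sequences.

The main result of this paper is a proof of Williams's theorem that needs no
formula for an individual Young diagram, no partial fractions, no orthogonal
polynomials, and no $q$-series identity. It rests on two facts. First, rows or
columns of zeros can be inserted freely into a \Le-diagram. Second, up to a
shift in $k$ and a power of $q$, the diagrams with no zero column have the
same generating function as those with no zero row. We prove both facts from
the definition. The only result we quote is Postnikov's indexing of the cells,
which is also the starting point of \cite{Williams}.

Neither fact is new. Equivalent statements appear in \cite{Williams} itself,
after the main theorem and with no role in its proof; see also
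Remark~\ref{credit}. Our contribution is the observation that they
\emph{imply} the theorem, through the functional equation~\eqref{FE}. We know
of no earlier derivation along these lines. A related idea is the
characterization of the Chow and augmented Chow polynomials of matroids by two
palindromicity conditions \cite{FMSV}, which for Boolean matroids concerns the
case $q=1$ of the polynomials studied here.

We use the following notation. For every integer $j$ put
$[j]=(1-q^j)/(1-q)$, so that
\begin{equation}\label{qint}
[j+1]=1+q[j] \qquad\text{and}\qquad [-j]=-q^{-j}[j].
\end{equation}
All series belong to $\mathbb Q(q)[[x,y]]$, and $0^0=1$.

\section{\Le-Diagrams}

A \emph{shape} of type $(k,n)$ is a word with $k$ letters $S$ and $n-k$
letters $W$. We read it as a path of south and west steps from the northeast
corner to the southwest corner of a $k\times(n-k)$ rectangle. The boxes
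northwest of the path form a Young diagram. The letters $S$ label the rows
from top to bottom, the letters $W$ label the columns from right to left, and
a row meets a column in a box exactly when the $S$ precedes the $W$. Rows and
columns may be empty. Deleting a row or column amounts to deleting its letter.

A \emph{\Le-diagram} of type $(k,n)$ is a shape of this type whose boxes are
filled with $0$'s and $1$'s, avoiding the following \emph{forbidden pattern}:
a $0$, a $1$ somewhere above it in its column, and a $1$ somewhere to its left
in its row. The \emph{rank} of a \Le-diagram is its number of $1$'s.

\begin{theorem}[{Postnikov \cite[Theorem 6.5]{Postnikov}}]
The cells of dimension $r$ in $Gr_{k,n}^+$ are in bijection with the
\Le-diagrams of type $(k,n)$ and rank $r$.
\end{theorem}

Thus $A_{k,n}(q)$ is the sum of $q^{\mathrm{rank}}$ over the \Le-diagrams of
type $(k,n)$. Call a row or column \emph{blank} if it contains no $1$; in
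particular, empty rows and columns are blank. Let $E_{k,n}(q)$ be the same sum
restricted to diagrams with no blank column, and let $C_{k,n}(q)$ be the sum
restricted to diagrams with no blank row. All three sums equal $1$ when
$k=n=0$, and vanish unless $0\le k\le n$. Transposition preserves the
forbidden pattern, so $C_{k,n}(q)=E_{n-k,n}(q)$.

\begin{lemma}\label{blank}
$\displaystyle A_{k,n}(q)=\sum_{i=0}^n\binom ni E_{k,n-i}(q)
 =\sum_{i=0}^n\binom ni C_{k-i,n-i}(q)$.
\end{lemma}

\begin{proof}
No box of a forbidden pattern lies in a blank column, so blank columns may be
deleted or inserted at will. A \Le-diagram of type $(k,n)$ with exactly $i$
blank columns is therefore the same thing as a choice of $i$ positions for
these columns among the $n$ letters, together with a \Le-diagram of type
$(k,n-i)$, of the same rank, with no blank column. The argument for rows is
identical.
\end{proof}

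\begin{lemma}\label{shift}
For $0\le k<n$ we have $E_{k+1,n}(q)=q^{\,n-2k-1}\,C_{k,n}(q)$.
\end{lemma}

\begin{proof}
Call a \Le-diagram with no blank column a \emph{tableau}, and call a $1$
\emph{superfluous} if there is another $1$ above it. For a word $u$, let
$P(u)$ count the tableaux of shape $Su$, with a weight $q$ for each
superfluous $1$. We claim that for all $a,b\ge0$ and all words $u,v$,
\begin{equation}\label{corner}
P(W^aS^b)=1,\qquad P(uSWv)=q\,P(uWSv)+P(uSv)+P(uWv).
\end{equation}
In the shape $SW^aS^b$ each column is a single box, which must hold a $1$.
This gives the first equation. For the second, consider the box formed by the
displayed letters $SW$. No box lies below it or to its right, so a $1$ placed
there is never part of a forbidden pattern. There are three cases.
\begin{itemize}
\item The box holds a superfluous $1$. Delete the box.
\item The box holds the only $1$ of its column. Delete the column.
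\item The box holds a $0$. Its column is not blank, so there is a $1$ above
it, and hence its row is blank. Delete the row.
\end{itemize}
We obtain a tableau of shape $SuWSv$, $SuSv$, or $SuWv$, respectively, and a
superfluous $1$ is lost only in the first case. Each deletion can be undone on
an arbitrary tableau of the smaller shape. Indeed, the only $1$ to be inserted
is in the corner box, and each inserted $0$ has no $1$ above it (second case)
or no $1$ to its left (third case). This proves \eqref{corner}.

Every word either contains $SW$ or has the form $W^aS^b$. So \eqref{corner}
determines $P$, by induction on the number of boxes. Let $u^*$ be the word $u$
read backwards with $S$ and $W$ interchanged. This operation fixes $SW$ and
$WS$, and sends $W^aS^b$ to $W^bS^a$. Hence the function $u\mapsto P(u^*)$
also satisfies \eqref{corner}, and therefore $P(u^*)=P(u)$.

Finally, the shape of a tableau cannot begin with $W$, which would be an empty
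column, and the rank of a tableau is its number of columns plus its number of
superfluous $1$'s. Summing over the words $u$ with $k$ letters $S$ and
$n-k-1$ letters $W$, we get
\[
E_{k+1,n}(q)=q^{n-k-1}\sum_u P(u),\qquad
C_{k,n}(q)=E_{n-k,n}(q)=q^{k}\sum_u P(u^*).
\]
The two sums are equal, and the lemma follows.
\end{proof}

\begin{remark}\label{credit}
\normalfont
Our tableaux are the permutation tableaux of \cite{SW}. The recurrence
\eqref{corner} is Corteel and Williams's tableau form \cite{CW1} of the matrix
ansatz of \cite{DEHP}, and the three-case argument for it can be found in
\cite{CJW}. The equality $P(u^*)=P(u)$ is the particle--hole symmetry of the
exclusion process; see \cite{CW2}. Lemma~\ref{shift} is equivalent to the
symmetry of the $q$-Eulerian numbers proved in \cite{Williams}. It is also the
enumerative content of the bijection known as T-duality \cite{LPW,HY}.
\end{remark}

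\section{The Rank Generating Function of $Gr_{k,n}^+$}

Put $A_k(q,x)=\sum_{n}A_{k,n}(q)x^n$ and
$A(q,x,y)=\sum_{k\ge1}A_k(q,x)y^k$. In this section we deduce the main theorem
of \cite{Williams} from the two lemmas above.

\begin{theorem}[Williams]\label{MainTheorem}
For $k\ge1$ and $n\ge0$,
\begin{align}
A(q,x,y)&=\frac{-y}{q(1-x)}+\sum_{j\ge1}
 \frac{y^j(q^{2j+1}-y)}{q^{j^2+j+1}\,(q^j-q^j[j+1]x+[j]xy)},\label{W1}\\
A_k(q,x)&=\sum_{j=0}^{k-1}
 \frac{(-1)^{j+k}x^{k-j-1}[j]^{k-j-1}}{q^{kj+j+1}(1-[j+1]x)^{k-j}}
 +\sum_{j=0}^{k}
 \frac{(-1)^{j+k}x^{k-j}[j]^{k-j}}{q^{kj}(1-[j+1]x)^{k-j+1}},\label{W2}\\
A_{k,n}(q)&=\sum_{i=0}^{k-1}\binom ni q^{-(k-i)^2}
 \Bigl([i-k]^i[k-i+1]^{n-i}\label{W3}\\
 &\hspace{12em}-[i-k+1]^i[k-i]^{n-i}\Bigr)\notag\\
&=q^{-k^2}\sum_{i=0}^{k-1}(-1)^i\binom ni
 \Bigl(q^{ki}[k-i]^i[k-i+1]^{n-i}\label{W4}\\
 &\hspace{12em}-q^{(k+1)i}[k-i-1]^i[k-i]^{n-i}\Bigr).\notag
\end{align}
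\end{theorem}

All four formulas are expansions of a single identity. For $j\ge0$ set
\[
c_j=c_j(y)=q^{-j^2}y^j,\qquad z_j=z_j(y)=[j+1]+[-j]\,y .
\]

\begin{proposition}\label{master}
For every $n\ge0$,
\begin{equation}\label{M}
\sum_{k\ge0}A_{k,n}(q)\,y^k=\sum_{j\ge0}(c_j-c_{j+1})\,z_j^{\,n}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\cA(x,y)=\sum_{k,n\ge0}A_{k,n}(q)\,y^kx^n/n!$, and form $\cE$ and $\cC$
in the same way from $E_{k,n}(q)$ and $C_{k,n}(q)$. Since
$E_{0,n}(q)=C_{n,n}(q)=0$ for $n\ge1$, Lemmas \ref{blank} and \ref{shift} say
that
\[
\cA=e^{x}\cE=e^{xy}\cC
\qquad\text{and}\qquad
\cE(x,y)-1=\frac yq\Bigl(\cC(qx,y/q^2)-1\Bigr).
\]
Eliminating $\cE$ and $\cC$ gives
\begin{equation}\label{FE}
\cA(x,y)=\Bigl(1-\frac yq\Bigr)e^{x}+\frac yq\,e^{(1-y/q)x}\,\cA(qx,y/q^2).
\end{equation}

Put $G_j=(c_j-c_{j+1})e^{z_jx}$. Then \eqref{FE} reads $\cA=G_0+T\cA$, where
$T$ is the linear operator sending $G(x,y)$ to
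$(y/q)\,e^{(1-y/q)x}\,G(qx,y/q^2)$. From the definitions and \eqref{qint},
\[
\frac yq\,c_j(y/q^2)=c_{j+1}(y),\qquad
1-\frac yq+q\,z_j(y/q^2)=z_{j+1}(y),
\]
so $TG_j=G_{j+1}$. Hence $\cA=G_0+\dots+G_{m-1}+T^m\cA$ for every $m$. As
$T^m\cA$ is divisible by $y^m$, we conclude that $\cA=\sum_{j\ge0}G_j$. Now
take the coefficient of $x^n/n!$.
\end{proof}

It only remains to read off coefficients.

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
Multiply \eqref{M} by $x^n$ and sum over $n$. Because $A_{0,n}(q)=1$, the
result is
\begin{equation}\label{ogf}
\frac1{1-x}+A(q,x,y)=\sum_{j\ge0}
\frac{q^{-j^2}y^j-q^{-(j+1)^2}y^{j+1}}{1-[j+1]x+q^{-j}[j]xy}.
\end{equation}
The term $j=0$ equals $\frac1{1-x}-\frac{y}{q(1-x)}$. In each of the other
terms, multiply the numerator and the denominator by $q^{(j+1)^2}$. This gives
\eqref{W1}.

By the geometric series,
\[
\frac1{1-[j+1]x+q^{-j}[j]xy}
=\sum_{r\ge0}\frac{(-1)^rx^r[j]^r}{q^{jr}(1-[j+1]x)^{r+1}}\,y^r .
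\]
The coefficient of $y^k$ in \eqref{ogf} comes from $r=k-j-1$ and $r=k-j$, and
these two values give the two sums in \eqref{W2}.

Next, regroup the right-hand side of \eqref{M} as
$1+\sum_{j\ge1}q^{-j^2}y^j(z_j^{\,n}-z_{j-1}^{\,n})$. By the binomial theorem,
the coefficient of $y^k$ in the term $j=k-i$ is the $i$th summand of
\eqref{W3}. Substituting $[i-k]=-q^{i-k}[k-i]$ and
$[i-k+1]=-q^{i-k+1}[k-i-1]$ turns \eqref{W3} into \eqref{W4}.
\end{proof}

For example, \eqref{W3} gives
\[
A_{2,4}(q)=q^{-4}\bigl([3]^4-[2]^4\bigr)-4q^{-2}[2]^3
=q^4+4q^3+10q^2+12q+6,
\]
which accounts for the $33$ cells of $Gr_{2,4}^+$.

\section{Connection with the Eulerian Numbers}

Williams's $q$-Eulerian numbers are $\hat E_{k,n}(q)=q^{k-n}E_{k,n}(q)$. She
defines $E_{k,n}(q)$ by means of permutations. Her polynomials agree with
ours, since both satisfy the first identity of Lemma~\ref{blank}, which
determines them. Their known generating function \cite{Williams,KSZ} now
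follows at once.

\begin{corollary}
For every $n\ge0$,
\[
\sum_{k}\hat E_{k,n}(q)\,y^k
=\sum_{j\ge0}q^{j-j^2}y^j\,(1-q^{-2j}y)\,(1-q^{-j}y)^n\,[j]^n .
\]
\end{corollary}

\begin{proof}
We have $\cE=e^{-x}\cA=\sum_j(c_j-c_{j+1})e^{(z_j-1)x}$, and
$z_j-1=[j](q-q^{-j}y)$ by \eqref{qint}. Replace $x$ by $x/q$ and $y$ by $qy$,
and take the coefficient of $x^n/n!$.
\end{proof}

At $q=1$ the right-hand side is Euler's expression
$(1-y)^{n+1}\sum_j j^ny^j$ for the Eulerian polynomial. The equality of the
two sums in Lemma~\ref{blank} then becomes the symmetrical Eulerian identity
of Chung, Graham, and Knuth \cite{CGK}. Equation \eqref{FE} can then be solved
by a single division, and yields the classical series
\[
\cE\big|_{q=1}=\frac{1-y}{1-ye^{(1-y)x}} .
\]
The iteration in Proposition~\ref{master} is the $q$-analog of expanding this
fraction as a geometric series.

\end{document}
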